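\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\setlist[enumerate,1]{label=(\alph*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On Harada's conjecture for finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group of adjoint type over $\mathbb{F}_q$ with Weyl group $W$, and suppose that $q>2|W|^3$. We prove Harada's conjecture on block orthogonality for all $\ell$-blocks of $G(\mathbb{F}_q)$ and all primes $\ell\nmid q$, including the bad primes. The proof studies the poles of normalised generic degrees at roots of unity by means of $e$-Harish-Chandra theory.
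\end{abstract}

\maketitle

\section{Introduction}
\noindent
This paper concerns a converse to the weak block orthogonality relation. Let $\Gamma$ be a finite group and $\ell$ a prime. For $J\subseteq\Irr(\Gamma)$ put
\[\omega_J:=\sum_{\chi\in J}\chi(1)\chi .\]
If $J$ consists of the characters in an $\ell$-block, then $\omega_J$ is the character of a projective module, and so it vanishes on the $\ell$-singular elements. In 1981 Harada proposed that blocks are minimal with this property.

\begin{conjecture}[Harada, \cite{Ha81}]
Let $B$ be an $\ell$-block of $\Gamma$ and let $\emptyset\neq J\subseteq\Irr(B)$. If $\omega_J$ vanishes on all $\ell$-singular elements, then $J=\Irr(B)$.
\end{conjecture}

Harada proved this for blocks with cyclic defect groups, and Kiyota and Okuyama \cite{KO} proved it for $\ell$-solvable groups. See \cite{Ha18} for a more recent account. The $\ell$-solvable case rests on the fact that irreducible Brauer characters lift to characteristic zero. For groups of Lie type this fails, and in most cases the decomposition matrices are unknown. Our main result does not require any knowledge of them. \\

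By a Frobenius endomorphism we always mean one attached to an $\mathbb{F}_q$-structure, so Suzuki and Ree groups are not considered.

\begin{thm}\label{main}
Let $G$ be a simple algebraic group of adjoint type over $\mathbb{F}_q$, with Frobenius endomorphism $F$ and Weyl group $W$. Suppose that $q>2|W|^3$. Then Harada's conjecture holds for every $\ell$-block of $G^F$, for every prime $\ell\nmid q$.
\end{thm}

\noindent
The bound on $q$ does not depend on $\ell$. The prime $\ell$ may be bad for $G$, and the defect groups may be non-abelian. As far as we know, the conjecture was open even for the principal $2$-, $3$- and $5$-blocks of $E_8(q)$. The following consequence is immediate.

\begin{cor}
Harada's conjecture holds at all non-defining primes for all but finitely many of the groups $G_2(q)$, ${}^3\!D_4(q)$, $F_4(q)$, $E_6(q)_{\rm ad}$, ${}^2\!E_6(q)_{\rm ad}$, $E_7(q)_{\rm ad}$ and $E_8(q)$.
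\end{cor}

We do not settle the conjecture for all groups of Lie type. Small fields, the defining characteristic and the other isogeny types are not treated here. \\

The vanishing of $\omega_J$ gives linear relations among the degrees of the characters in $J$. In Section 2 we show that for large $q$ such relations are identities of rational functions, and that the leading terms of these functions at roots of unity cannot cancel. This uses the $d$-Harish-Chandra theory of Broué, Malle and Michel \cite{BMM}. In Section 3 we construct the $\ell$-elements of the dual group that produce the relations we need. We also recall how the theorems of Cabanes--Enguehard \cite{CE}, Enguehard \cite{En} and Kessar--Malle \cite{KM13,KM15} attach a virtual character $\eta=\pm R_L^G(\chi)$ to a block. In Section 4 we prove that $\langle\eta,\omega_J\rangle=\eta(1)$ for every set $J$ as in the conjecture. This cannot hold both for $J$ and for its complement in the block, and Theorem \ref{main} follows.

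The device of comparing Lusztig induced characters with their twists by linear $\ell$-characters is standard in the block theory of these groups; see \cite{BMi,CE}.

\section{Generic degrees and $d$-Harish-Chandra theory}

Let $C$ be a connected reductive group over $\mathbb{F}_q$ with Frobenius endomorphism $F$, and let $p$ be the characteristic. We write $\U(C)$ for the set of unipotent characters of $C^F$ and $\varepsilon_C$ for $(-1)^{\mathbb{F}_q\text{-rank of }C}$. Tori and Levi subgroups are $F$-stable throughout.

For a torus $T$, let $|T|(x)$ be its order polynomial, $r_d(T)$ the multiplicity of the cyclotomic polynomial $\Phi_d$ in $|T|(x)$, and $T_{\Phi_d}$ its Sylow $\Phi_d$-torus \cite{BMa}. The \textbf{$d$-split} Levi subgroups are the centralisers of $\Phi_d$-tori. If $T$ is maximal in $C$, we abbreviate $R_T^C(1)$ to $R_T^C$. A unipotent character is \textbf{$d$-cuspidal} if its Lusztig restriction to every proper $d$-split Levi subgroup is zero. A \textbf{$d$-cuspidal pair} of $C$ consists of a $d$-split Levi subgroup $K$ and a $d$-cuspidal $\lambda\in\U(K)$. Its relative Weyl group is $W_C(K,\lambda)=N_{C^F}(K,\lambda)/K^F$. We refer to \cite{GM} for standard facts on unipotent characters, their degrees and Ennola duality.

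\begin{definition}
For $f\in\Z\U(C)$ put
\begin{align}\label{defD}
D(f):=\frac{1}{|C^F|}\sum_T \varepsilon_T\,|T^F|\,\frac{\langle f,R_T^C\rangle}{|T|(x)}\in\mathbb{Q}(x),
\end{align}
where $T$ runs over all maximal tori of $C$. For $X\subseteq\U(C)$ put
\[D_X(f):=\sum_{\rho\in X}\langle f,\rho\rangle D(\rho).\]
For $\rho\in\U(C)$ let $\nu_d(\rho)$ be the order of the pole of $D(\rho)$ at a primitive $d$-th root of unity $\zeta_d$.
\end{definition}

Up to sign, $D(\rho)$ is the generic degree of $\rho$ divided by the part of the order polynomial of $C$ that is prime to $x$. In particular
\[D(f)(q)=\varepsilon_Cf(1)/|C^F|_{p'}.\]
The function $D(f)$ depends only on the uniform projection of $f$, and $D(R_T^C)=\varepsilon_T/|T|(x)$. Hence $D(R_M^Cf)=D(f)$ for every Levi subgroup $M$ and every $f\in\Z\U(M)$.

\begin{thm}[Broué--Malle--Michel, \cite{BMM}]\label{bmm}
Let $d\geq1$. The sets of constituents of the virtual characters $R_K^C(\lambda)$, where $(K,\lambda)$ runs over the $C^F$-classes of $d$-cuspidal pairs, partition $\U(C)$. Each such pair has the following properties.
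\begin{enumerate}
\item For each $d$-split Levi subgroup $M\supseteq K$ there is an isometry $I^M$ from $\Z\Irr(W_M(K,\lambda))$ onto the span of the constituents of $R_K^M(\lambda)$. These satisfy $I^K(1)=\lambda$ and $R_M^C\circ I^M=I^C\circ\operatorname{Ind}$.
\item $\nu_d(\lambda)=r_d(Z^\circ(K))$.
\item If $C$ is simple and $K\neq C$, then $W_C(K,\lambda)$ acts on $Z^\circ(K)_{\Phi_d}$ as an irreducible complex reflection group. In particular it normalises no proper non-trivial $\Phi_d$-subtorus.
\end{enumerate}
\end{thm}

We call the sets in this partition \textbf{$d$-series}. Part (b) of the next lemma is a form of the degree congruence in \cite[Section 5]{BMM}.

\begin{lem}\label{poles}
Let $(K,\lambda)$ be a $d$-cuspidal pair of $C$, let $\theta\in\Irr(W_C(K,\lambda))$, and let $\rho=\pm I^C(\theta)\in\U(C)$. Put $k=r_d(Z^\circ(K))$.
\begin{enumerate}
\item If $\langle\rho,R_T^C\rangle\neq0$, then $r_d(T)\leq k$.
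\item The function $D(I^C(\theta))/D(\lambda)$ takes the value $\theta(1)/|W_C(K,\lambda)|$ at $\zeta_d$. In particular $\nu_d(\rho)=k$.
\item If $M$ is $d$-split, $\psi\in\U(M)$ and $\langle\rho,R_M^C\psi\rangle\neq0$, then $\nu_d(\psi)=\nu_d(\rho)$.
\item $\nu_d(\rho)\geq r_d(Z^\circ(C))$, with equality if and only if $\rho$ is $d$-cuspidal.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\langle\rho,R_T^C\rangle\neq0$ and put $M=C_C(T_{\Phi_d})$. Then $\rho$ occurs in $R_M^C\psi$ for some $\psi\in\U(M)$. By Theorem \ref{bmm}, $M$ contains a $C^F$-conjugate $K'$ of $K$, so $T_{\Phi_d}\subseteq Z^\circ(K')_{\Phi_d}$. This proves (a). If $r_d(T)=k$, then $M=K'$ is the only conjugate of $K$ containing $T$.

Put $f=I^C(\theta)$. By the preceding paragraph and \eqref{defD},
\[D(f)\equiv\frac{1}{|N_{C^F}(K):K^F|}\,D({}^*\!R_K^Cf)\]
modulo functions with a pole of order less than $k$ at $\zeta_d$ (a zero, if $k=0$). By Theorem \ref{bmm}, ${}^*\!R_K^Cf$ is $\theta(1)$ times the sum of the distinct $N_{C^F}(K)$-conjugates of $\lambda$. Now (b) follows from Theorem \ref{bmm}(b). Parts (c) and (d) follow from (b) and Theorem \ref{bmm}.
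\end{proof}

The next lemma shows that the highest pole in a set of characters is always detected by some torus.

\begin{lem}\label{positive}
Let $\emptyset\neq X\subseteq\U(C)$ and $k=\max_{\rho\in X}\nu_d(\rho)$. Then $C$ has a maximal torus $T$ with $r_d(T)=k$ and $D_X(R_T^C)\neq0$.
\end{lem}

\begin{proof}
For a complex number $x$ that is not a root of unity, \eqref{defD} gives
\[\sum_{\rho\in X}|D(\rho)(x)|^2=\frac{1}{|C^F|}\sum_T\varepsilon_T|T^F|\,\frac{D_X(R_T^C)(x)}{\overline{|T|(x)}}.\]
As $x\to\zeta_d$, the left side is bounded below by a positive multiple of $|x-\zeta_d|^{-2k}$. The term of $T$ on the right is $O(|x-\zeta_d|^{-k-r_d(T)})$. Hence some term with $r_d(T)\geq k$ is non-zero. For this term $r_d(T)=k$ by Lemma \ref{poles}.
\end{proof}

Now let $G$ be connected reductive with connected centre, and let $G^*$ be its dual. For semisimple $u\in G^{*F}$ the group $C=C_{G^*}(u)$ is connected. Lusztig's Jordan decomposition \cite[Theorem 4.23]{Lu}, multiplied by $\varepsilon_G\varepsilon_C$, is an isometry
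\[\Psi_u^G:\Z\U(C)\longrightarrow\Z\E(G^F,u)\]
that sends each $R_T^C$ to the Deligne--Lusztig character of $G^F$ indexed by $(T,u)$. We have
\begin{align}\label{degree}
\Psi_u^G(f)(1)=\varepsilon_G|G^F|_{p'}\,D(f)(q).
\end{align}
The map $\Psi_u^G$ need not be unique. However, by \eqref{defD}, the function $D(\rho)$ attached to a given character $\pm\Psi_u^G(\rho)$ does not depend on the choice.

The Mackey formula holds for $q>2$ by \cite{BoM}, so the following theorem is available.

\begin{thm}[{\cite[Theorem 4.7.5]{GM}}]\label{commute}
Let $G$ be simple of adjoint type, let $q>2$, let $s\in G^{*F}$ be semisimple, and put $H=C_{G^*}(s)$. The Jordan decompositions can be chosen so that
\[R_M^G\circ\Psi_s^M=\Psi_s^G\circ R_{C_{M^*}(s)}^H\]
for all Levi subgroups $M$ with $s\in M^*$. The only possible exceptions occur when $G$ has type $E_8$, $H$ has type $E_6A_2$ or $E_7A_1$, and $C_{M^*}(s)$ has a factor $E_6$ or $E_7$.
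\end{thm}

The bound on $q$ in Theorem \ref{main} comes from the next lemma.

\begin{lem}\label{generic}
Let $W$ be the Weyl group of the semisimple group $G$ and suppose that $q>2|W|^3$. Let $h=\sum_i a_iD(\rho_i)$, where each $\rho_i$ is a unipotent character of some $C_{G^*}(u_i)$, and the $a_i$ are integers with $\sum_i|a_i|\leq2|W|$. If $h(q)=0$, then $h=0$.
\end{lem}

\begin{proof}
Let $P(x)$ be the part of the order polynomial of $G$ prime to $x$. For a maximal torus $T$ of $G^*$, the quotient $P(x)/|T|(x)$ is, up to sign, the graded trace of an automorphism of finite order of the coinvariant algebra of $W$. So it is an integral polynomial whose coefficients have absolute value at most $|W|$.

Let $\rho\in\U(C)$ with $C=C_{G^*}(u)$, and let $W_C\leq W$ be the Weyl group of $C$. Then
\[D(\rho)=\frac1{|W_C|}\sum_{w\in W_C}\varepsilon_{T_w}\frac{\langle\rho,R_{T_w}^C\rangle}{|T_w|(x)},\qquad \frac1{|W_C|}\sum_{w\in W_C}\langle\rho,R_{T_w}^C\rangle^2\leq1.\]
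Hence $|W|\,P\,D(\rho)$ is an integral polynomial with coefficients bounded by $|W|^2$, and $|W|\,P\,h$ is one with coefficients bounded by $2|W|^3$. If the latter were non-zero, its root $q$ would divide its lowest non-zero coefficient.
\end{proof}

\section{$\ell$-cuspidal pairs}

Fix a prime $\ell\nmid q$. Put $\ell^*=\ell$ if $\ell$ is odd and $\ell^*=4$ if $\ell=2$. Let $e=e_\ell(q)$ be the order of $q$ modulo $\ell^*$. The set
\[\cD_\ell(q):=\{d\geq1\mid \ell\text{ divides }\Phi_d(q)\}\]
equals $\{e,e\ell,e\ell^2,\dots\}$ for odd $\ell$ and $\{1,2,4,\dots\}$ for $\ell=2$.

\begin{definition}
A unipotent character is \textbf{$\ell$-cuspidal} if it is $d$-cuspidal for all $d\in\cD_\ell(q)$. An \textbf{$\ell$-cuspidal pair} is an $e$-cuspidal pair $(K,\lambda)$ in which $\lambda$ is $\ell$-cuspidal. The term will never mean ``$d$-cuspidal with $d=\ell$''.
\end{definition}

\begin{lem}\label{central}
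An $\ell$-cuspidal character $\lambda\in\U(K)$ has central $\ell$-defect, that is, $\lambda(1)_\ell=|[K,K]^F|_\ell$.
\end{lem}

\begin{proof}
We may assume that $K$ is semisimple. Let $y\neq1$ be an $\ell$-element of $K^F$. A maximal torus $T$ containing $y$ has $r_d(T)>0$ for some $d\in\cD_\ell(q)$, so $\langle\lambda,R_T^K\rangle=0$. The formula for character values at semisimple elements \cite[Corollary 7.6]{DL} gives $\lambda(y)=0$. Now restrict $\lambda$ to a Sylow $\ell$-subgroup.
\end{proof}

\begin{remark}\label{reduction}
The next two propositions are proved by reduction to simple groups. Suppose that $F$ permutes the $m$ simple factors of a simply connected group $C$ transitively, and let $X$ be one of them. Then $C^F\cong X^{F^m}$, and the order polynomials and the functions $D$ for $C$ arise from those for $X$ by substituting $x^m$ for $x$.

Put $d'=d/\gcd(d,m)$. Then $\Phi_d(x)$ divides $\Phi_{d'}(x^m)$ exactly once. So $r_d$, $\nu_d$ and $d$-split Levi subgroups for $C$ correspond to $r_{d'}$, $\nu_{d'}$ and $d'$-split Levi subgroups for $X$. The map $d\mapsto d'$ is an order-preserving surjection $\cD_\ell(q)\to\cD_\ell(q^m)$, and $e'=e_\ell(q^m)$.

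A $\Phi_{e'}$-torus $S'$ of $X$ is the projection of a $\Phi_e$-torus $S$ of $C$ with $r_e(S)=r_{e'}(S')$. We have $S^F\cong(\Z/\Phi_e(q))^{r_e(S)}$ by \cite{BMa}, and similarly for $S'$. Since $\ell^*\mid\Phi_e(q)$, the image of $S^F$ contains all elements of $S'^{F^m}$ of order $\ell^*$.
\end{remark}

\subsection{Elements with $e$-split centraliser}

\begin{prop}\label{z}
Let $H$ be connected reductive, let $K$ be an $e$-split Levi subgroup having an $e$-cuspidal unipotent character, and put $S=Z^\circ(K)_{\Phi_e}$. There are a $\Phi_e$-torus $S_0\subseteq S$ and an $\ell$-element $z\in S_0^F$ such that $N:=C_H(S_0)$ has the following properties.
\begin{enumerate}
\item $C_H^\circ(z)=N$.
\item For every $e$-cuspidal $\lambda\in\U(K)$, the group $W_N(K,\lambda)$ contains no non-trivial normal subgroup of $W_H(K,\lambda)$.
\item If $H$ has type $E_6A_2$ or $E_7A_1$ and $N$ has a factor $E_6$ or $E_7$, then $N=K$.
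\end{enumerate}
\end{prop}

\begin{proof}
First let $H$ be simple and simply connected, with $K\neq H$. We find $S_0\neq1$ and $z$ of order dividing $\ell^*$ satisfying (a).

\emph{Case $e\leq2$.} It suffices to find a non-zero cocharacter $\mu$ of $S$ with $|\langle\alpha,\mu\rangle|\leq2$ for all roots $\alpha$. Indeed, let $S_0$ be the image of $\mu$ and put $z=\mu(\xi)$, where $\xi$ has order $\ell^*\geq3$. Then $z$ is $F$-fixed, and $\alpha(z)=1$ only if $\langle\alpha,\mu\rangle=0$.

By Ennola duality we may take $e=1$ and $K$ standard. We use Bourbaki's numbering and the classification of cuspidal unipotent characters. In types $B_n$, $D_n$ and ${}^2\!D_n$ the group $K$ omits the first node, and we take $\mu=2\varpi_1^\vee$. For $D_4\subset E_6$ we take $\varpi_1^\vee+\varpi_6^\vee$, and for $E_6\subset E_7$ we take $2\varpi_7^\vee$. In all other cases the coroot of the highest root centralises $K$, and we take it as $\mu$. These are the cases where $K$ is a torus, where $H$ has type ${}^2\!A_n$ or $C_n$, and
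\[B_2\subset F_4,\qquad {}^2\!A_5\subset{}^2\!E_6,\qquad D_4\subset E_7,\qquad D_4,E_6,E_7\subset E_8.\]

\emph{Case $e\geq3$ and $\ell$ good.} Here $\ell\geq5$. Take any $z\in S^F$ of order $\ell$. Then $C=C_H(z)$ is a Levi subgroup containing $K$. The group $Z(C)/Z^\circ(C)$ is a quotient of $Z(H)$. Its $\ell$-part is trivial outside type $A$, and in type $A$ the map $F$ acts on it as $\pm q\not\equiv1\pmod\ell$. Hence $z\in Z^\circ(C)$.

We claim that $\dim Z^\circ(C)<2(\ell-1)$. In classical types $z$ has at most $\ell$ eigenvalues on the natural module, so the dimension is at most $\ell$. In exceptional types the rank is less than $2(\ell-1)$, because $5$ is bad for $E_8$. This proves the claim. As $\deg\Phi_{e\ell^j}\geq2(\ell-1)$ for $j\geq1$, it follows that $z$ lies in $S_0:=Z^\circ(C)_{\Phi_e}\subseteq S$. Then $C_H(S_0)=C$.

\emph{Case $e\geq3$ and $\ell$ bad.} Here $H=E_8$, $\ell=5$ and $e=4$. By the tables in \cite{BMM}, $K$ has type $\Phi_4^4$ or $\Phi_4^2.D_4$. In both cases the cocharacter lattice of $S$ contains a coroot $\mu$. On this lattice $F$ acts as $qw$, where $w$ is an isometry with $w^2=-1$, so $w\mu\perp\mu$.

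Let $S_0$ be generated by the images of $\mu$ and $w\mu$. Then $S_0^F$ contains $z=\mu(\xi)\,(w\mu)(\xi^c)$, where $\xi$ has order $5$ and $c$ is a suitable solution of $c^2\equiv-1\pmod5$. For a root $\alpha$ put $a=\langle\alpha,\mu\rangle$ and $b=\langle\alpha,w\mu\rangle$. Then $a^2+b^2\leq4$. If $\alpha(z)=1$, then $5\mid a^2+b^2$, so $a=b=0$. This proves (a).

For general $H$, pass to the simply connected cover of $[H,H]$. Using Remark \ref{reduction}, make the above choice for each $F$-orbit of simple factors not contained in $K$. Let $S_0$ and $z$ be the images in $H$ of the products of these choices. Then (a) holds.

A normal subgroup of $W_H(K,\lambda)$ contained in $W_N(K,\lambda)$ centralises all conjugates of $S_0$. By Theorem \ref{bmm}(c) these generate $S$ together with $Z^\circ(H)_{\Phi_e}$. Since $C_H(S)=K$, we get (b).

In (c), the groups $N$ and $K$ agree on the factor of type $A$: either both contain it, or both meet it in a maximal torus. They also agree on the exceptional factor if $N$ contains that factor. The remaining possibility is that $N$ meets a factor $E_7$ in a Levi subgroup of type $E_6$. Its centre has dimension one, so $e\leq2$, and by our choice of $\mu$ this happens only when $K$ has the factor $E_6$ as well.
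\end{proof}

\subsection{Elements whose centraliser has larger poles}

\begin{prop}\label{t}
Let $K$ be connected reductive and let $\Lambda\subseteq\U(K)$ be a set of $e$-cuspidal characters, not all of which are $\ell$-cuspidal. Then there are a maximal torus $T$ of $K$ and an $\ell$-element $t\in T^F$ such that $D_\Lambda(R_T^K)\neq0$ and
\[\nu_e(\psi)>r_e(Z^\circ(K))\qquad\text{for all }\psi\in\U(C_K^\circ(t)).\]
\end{prop}

\begin{proof}
Passing to the simply connected cover of $[K,K]$ multiplies all functions $D(\lambda)$ by the same factor. So we may assume that $K$ is semisimple and simply connected.

Let $d\in\cD_\ell(q)$ be minimal such that $k:=\max_{\lambda\in\Lambda}\nu_d(\lambda)$ is positive. By Lemma \ref{positive} there is a maximal torus $T$ with $r_d(T)=k$ and $D_\Lambda(R_T^K)\neq0$. Choose $\lambda\in\Lambda$ occurring in $R_T^K$. By Lemma \ref{poles} we have $r_d(T)\leq\nu_d(\lambda)$ on each $F$-orbit of simple factors. As $\nu_d(\lambda)\leq k$, all these inequalities are equalities. We shall find $t$ in an orbit on which the common value is positive.

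By Remark \ref{reduction} we are reduced to the following situation. The group $K$ is simple, $\lambda$ is $e$-cuspidal, $d$ is the least element of $\cD_\ell(q)$ with $\nu_d(\lambda)>0$, and $r_d(T)=\nu_d(\lambda)$. We need an $\ell$-element $t\in T^F$ such that $C=C_K(t)$ satisfies $r_e(Z^\circ(C))>0$ or has no $e$-cuspidal unipotent character.

\emph{Case $\ell=2$.} Apart from ${}^3\!D_4$, a group of classical type has a $1$-cuspidal unipotent character only if it is one of the following:
\begin{itemize}
\item ${}^2\!A_{n-1}$ with $n\geq3$ a triangular number;
\item $B_n$ or $C_n$ with $n=a(a+1)$;
\item $D_n$ with $n$ an even square, or ${}^2\!D_n$ with $n$ an odd square.
\end{itemize}
The $2$-cuspidal characters are the Ennola duals of these. In particular the types $A_1$, $B_4$, $D_5$ and $D_8$ have no $e$-cuspidal unipotent characters.

In the listed cases and in type $E_7$, the degree formulas show that the generic degree of $\lambda$ is prime to $\Phi_{3-e}$. Moreover the Sylow $\Phi_{3-e}$-tori are maximal tori. Hence $d=3-e$, and $F$ acts on the cocharacters of $T$ as $\pm q$. Take $t=\alpha^\vee(-1)$ for a long root $\alpha$ of $T$. Then $C$ has a factor $A_1$ with roots $\pm\alpha$.

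In the remaining types ${}^3\!D_4$, $G_2$, $F_4$, $E_6$, ${}^2\!E_6$ and $E_8$, the group $Z(K)^F$ has odd order. Take any involution $t\in T^F$. Then $C$ has type $A_1^4$, $A_1^2$, $C_3A_1$, $B_4$, $A_5A_1$, $D_5$, $E_7A_1$ or $D_8$. None of these has an $e$-cuspidal unipotent character.

\emph{Case $\ell$ odd.} Now $d=e\ell^j$ with $j\geq1$. A partition or symbol with no hook (respectively cohook) of a given length has none whose length is an odd multiple of it. So in classical types $e$-cuspidal characters are $d$-cuspidal. Therefore $K$ is exceptional or of type ${}^3\!D_4$.

If $e\geq3$, then $\deg\Phi_d\leq8$ forces $(e,\ell,d)=(4,5,20)$ and $K=E_8$. The torus $T$ has order $\Phi_{20}(q)$ and lies in a subsystem subgroup of type ${}^2\!A_4(q^2)$. This subgroup is the centraliser of a central element $t\in T^F$ of order $5$. It has no $4$-cuspidal unipotent character, because unitary groups of rank at least one have no $2$-cuspidal ones.

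Let $e\leq2$. We first note that $T^F$ contains an element $t$ of order $\ell$ that is not central in $K$. This is clear unless $\ell=3$ and $K$ has type $E_6$ with $e=1$, or ${}^2\!E_6$ with $e=2$. In those cases the two $e$-cuspidal characters have generic degree prime to $\Phi_{3e}$. So $d=3e$ and $T^F\cong(\Z/\Phi_{3e}(q))^3$, which contains such an element.

Next we show that $t$ lies in a $\Phi_e$-torus of $K$. There is a maximal torus on whose cocharacter lattice $Y$ the map $F$ acts as $(-1)^{e-1}q\sigma$, with $\sigma$ a diagram automorphism. The conjugacy class of $t$ corresponds to a unique point $v\in\frac1\ell Y$ of the closed fundamental alcove. The class is $F$-stable and $(-1)^{e-1}q\equiv1\pmod\ell$, so $\sigma v=v$. Thus $t$ is conjugate to an $F$-fixed element of the $\Phi_e$-torus with cocharacter lattice $Y^\sigma$. Since $C$ is connected, the two elements are conjugate in $K^F$.

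Suppose that $r_e(Z^\circ(C))=0$. Then every $\Phi_e$-torus of $C$ lies in $[C,C]$, so $t\in Z([C,C])^F$. Hence the centre of the simply connected cover of $[C,C]$ has an $F$-fixed element of order $\ell$. It follows that one of two things happens.
\begin{itemize}
\item $C$ has a factor $A_{n-1}(q^m)$ with $\ell\mid q^m-1$, or a factor ${}^2\!A_{n-1}(q^m)$ with $\ell\mid q^m+1$. Such a factor has no $e$-cuspidal unipotent character.
\item $\ell=3$ and $C$ has a factor $E_6$. If $K=E_8$, then $C$ has type $E_6A_2$ and $t$ is central in the factor $A_2$, so the first case applies. If $K=E_7$, then $t$ lies in the one-dimensional torus $Z^\circ(C)$. This is then a $\Phi_e$-torus, contrary to our assumption.\qedhere
\end{itemize}
\end{proof}

\subsection{The pairs attached to a block}

Let $G$ be connected reductive with connected centre. Let $s\in G^{*F}$ be a semisimple $\ell'$-element and put $H=C_{G^*}(s)$. By Broué--Michel \cite{BMi},
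\[\E_\ell(G^F,s):=\bigcup_{t\in H^F\ \text{an $\ell$-element}}\E(G^F,st)\]
is a union of $\ell$-blocks.

\begin{definition}
Let $\cP(G,s)$ be the set of virtual characters
\[\eta=\pm R_L^G(\Psi_s^L\lambda),\qquad\eta(1)>0,\]
where $(K,\lambda)$ is an $\ell$-cuspidal pair of $H$ and $L$ is dual to $L^*=C_{G^*}(Z^\circ(K)_{\Phi_e})$. We say that $\eta$ \textbf{belongs} to a block $B$ if its restriction to the $\ell$-regular elements lies in $\Z\IBr(B)$.
\end{definition}

Note that $C_{L^*}(s)=K$. By Lemma \ref{poles}(d), the set $\cP(G,s)$ does not depend on the choice of Jordan decompositions. If $\chi=\pm\Psi_s^L\lambda$ is irreducible, then by Lemma \ref{central} the pair $(L,\chi)$ is an $e$-Jordan quasi-central cuspidal pair in the sense of \cite{KM15}. We use the classification of blocks in the following form.

\begin{thm}\label{blocks}
Consider the $e$-Jordan quasi-central cuspidal pairs $(L,\chi)$ of a connected reductive group $G$, with $\chi$ in the Lusztig series of an $\ell'$-element $s$. In each of the following cases all constituents of $R_L^G\chi$ lie in one $\ell$-block, and pairs that are not $G^F$-conjugate give different blocks.
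\begin{enumerate}
\item $\ell$ is odd and good for $G$, and $\ell\neq3$ if $G^F$ has a factor ${}^3\!D_4$ {\rm\cite[Theorems 4.1 and 4.2]{CE}}.
\item $\ell$ is odd and $G$ is simple and simply connected {\rm\cite[Theorem A]{KM15}}.
\item $s=1$ and we consider only $\chi$ of central $\ell$-defect {\rm\cite[Théorème A]{En}}.
\item $\ell=2$, $G$ has type $E_8$ and $C_{G^*}(s)$ has type $E_6A_2$, and we consider only the pairs arising from $\ell$-cuspidal pairs {\rm\cite[Theorem 1.2 and Section 6]{KM13}}.
\end{enumerate}
\end{thm}

\noindent
In (d) there are three pairs. Either $K$ is a torus, or $[K,K]$ has type $E_6$ or ${}^2\!E_6$ and $\lambda$ is one of its two non-real cuspidal characters.

\begin{prop}\label{unique}
Let $G$ be simple of adjoint type and $q>2$. Then at most one element of $\cP(G,s)$ belongs to any given $\ell$-block.
\end{prop}

\begin{proof}
We first record a reduction. Let $G_1$ be the Levi subgroup dual to $C_{G^*}(Z^\circ(H))$. Then $s$ is isolated in $G_1^*$. By \cite{Br}, $\pm R_{G_1}^G$ is a perfect isometry from $\E_\ell(G_1^F,s)$ to $\E_\ell(G^F,s)$. By transitivity of Lusztig induction it maps $\cP(G_1,s)$ onto $\cP(G,s)$. So it suffices to prove the statement for $G_1$.

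Let $\ell=2$. If $s$ is central in $G_1^*$, multiply by a linear character and apply Theorem \ref{blocks}(c). Otherwise the classification of isolated elements of odd order \cite{Bo} shows that either Theorem \ref{blocks}(d) applies or all factors of $H$ have type $A$. For $\ell=2$ a factor of type $A$ has no $\ell$-cuspidal character. In the last case $K$ is therefore a torus, namely the centraliser of a Sylow $\Phi_e$-torus of $H$, and $|\cP(G_1,s)|\leq1$.

Let $\ell$ be odd. By Theorem \ref{blocks}(a),(b) we may assume that $\ell=3$ and that $G$ has type ${}^3\!D_4$, $E_6$, ${}^2\!E_6$ or $E_7$. By inflation we may replace $G$ by a central extension with connected centre and simply connected derived group. We then pass to $G_1$. Either Theorem \ref{blocks}(a) applies to $G_1$, or $G_0=[G_1,G_1]$ is simple and simply connected of one of these four types.

Suppose that $\eta=\pm R_L^{G_1}\chi$ and $\eta'=\pm R_{L'}^{G_1}\chi'$ belong to $B$. Let $b$ be a block of $G_0^F$ covered by $B$, and put $L_0=L\cap G_0$. Up to sign, the restriction of $\eta$ to $G_0^F$ is the sum of the $R_{L_0}^{G_0}\chi_0$, with $\chi_0$ running over the constituents of $\chi$ on $L_0^F$. These summands are $G_1^F$-conjugate and have the same non-zero degree. Each lies in a single block by Theorem \ref{blocks}(b). Hence one of them lies in $b$, and the same holds for $\eta'$.

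By Theorem \ref{blocks}(b) we may now assume that $L=L'$ and that $\chi$ and $\chi'$ lie over a common character of $L_0^F$. Then $\chi'=\hat c\chi$ for the linear character $\hat c$ attached to some $c\in Z(G_1^*)^F$. So $sc$ is conjugate to $s$, and $c$ is an $F$-fixed $3'$-element of $Z([G_1^*,G_1^*])$. If $c=1$, then $\eta=\eta'$.

If $c\neq1$, then $G_0$ has type $E_7$ and the image of $s$ in the adjoint group has disconnected centraliser. By \cite{Bo}, $H$ has type $A_7$ or $A_3^2A_1$. Here $e\leq2$. The $2$-core of a partition of $8$ is $\emptyset$ or $(3,2,1)$, and that of a partition of $2$ or $4$ is empty. So an $e$-cuspidal pair $(K,\lambda)$ of $H$ is determined up to conjugacy by $r_e(Z^\circ(K))$. This number is the same for our two pairs, as $L=L'$. Jordan decomposition is unique when the centraliser has type $A$, so again $\eta=\eta'$.
\end{proof}

\section{On Harada's conjecture}

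\begin{assumption}\label{ass}
The group $G$ is simple of adjoint type, $q>2|W|^3$ and $\ell\nmid q$. The block $B$ lies in $\E_\ell(G^F,s)$, where $s$ is a semisimple $\ell'$-element, and $H=C_{G^*}(s)$. The set $J\subseteq\Irr(B)$ is non-empty, and $\omega_J$ vanishes on all $\ell$-singular elements.
\end{assumption}

Under this assumption, $\langle\xi,\omega_J\rangle$ depends only on the restriction of $\xi$ to the $\ell$-regular elements. Choose the maps $\Psi_s^M$ as in Theorem \ref{commute}. For an $\ell$-element $t\in H^F$ we have $C_{G^*}(st)=C_H(t)$, and we put
\[J_t:=\{\rho\in\U(C_H(t))\mid\pm\Psi_{st}^G(\rho)\in J\}.\]
For $t\neq1$ any Jordan decomposition may be used here.

\begin{lem}\label{tori}
Suppose that Assumption \ref{ass} holds. If $T$ is a maximal torus of $H$ and $t\in T^F$ is an $\ell$-element, then
\[D_{J_t}\big(R_T^{C_H(t)}\big)=D_{J_1}\big(R_T^H\big).\]
\end{lem}

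\begin{proof}
The Deligne--Lusztig characters indexed by $(T,st)$ and $(T,s)$ agree on $\ell$-regular elements. So they have the same scalar product with $\omega_J$. By \eqref{degree}, the two sides agree at $x=q$. A Deligne--Lusztig character has squared norm at most $|W|$, so Lemma \ref{generic} applies to their difference.
\end{proof}

\begin{thm}\label{key}
Suppose that Assumption \ref{ass} holds. Then some $\eta\in\cP(G,s)$ belongs to $B$ and satisfies $\langle\eta,\omega_J\rangle=\eta(1)$.
\end{thm}

\begin{proof}
Let $k$ be the maximum of $\nu_e(\rho)$ over all $\ell$-elements $t\in H^F$ and all $\rho\in J_t$.

\emph{Step 1: the Levi subgroup.} By Lemmas \ref{positive} and \ref{tori}, $H$ has a maximal torus $T_0$ with
\[r_e(T_0)=k\qquad\text{and}\qquad D_{J_1}(R_{T_0}^H)\neq0.\]
Put $S=(T_0)_{\Phi_e}$, $K=C_H(S)$ and $L^*=C_{G^*}(S)$. Then $Z^\circ(K)_{\Phi_e}=S$. Some $\rho\in J_1$ occurs in $R_{T_0}^H$, and hence in $R_K^H\psi$ for some $\psi\in\U(K)$. By Lemma \ref{poles}(c) we have $\nu_e(\psi)\leq k$, so $\psi$ is $e$-cuspidal by Lemma \ref{poles}(d). Thus Proposition \ref{z} provides $S_0$, $z$ and $N$.

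Put $M^*=C_{G^*}(S_0)$ if $N\neq K$, and $M^*=L^*$ if $N=K$. In both cases
\[z\in Z(M^*)^F\qquad\text{and}\qquad C_{G^*}(sz)=N=C_{M^*}(s).\]
Let $\hat z$ be the linear character of $M^F$ attached to $z$. It has $\ell$-power order. Since $C_{G^*}(sz)\subseteq M^*$, for each $\psi\in\U(N)$ there is an irreducible character $\chi_\psi$ with
\[R_M^G(\hat z\,\Psi_s^M\psi)=\pm\chi_\psi.\]
The left side agrees with $R_M^G(\Psi_s^M\psi)$ on $\ell$-regular elements. Therefore
\begin{align}\label{zeroone}
\langle R_M^G(\Psi_s^M\psi),\omega_J\rangle=\delta_\psi\,R_M^G(\Psi_s^M\psi)(1),
\end{align}
where $\delta_\psi=1$ if $\chi_\psi\in J$ and $\delta_\psi=0$ otherwise.

\emph{Step 2: the cuspidal characters.} We construct a set $\Lambda\subseteq\U(K)$ of $e$-cuspidal characters with two properties:
\begin{enumerate}[label=(\roman*)]
\item $D_{J_1}(R_T^H)=D_\Lambda(R_T^K)$ for all maximal tori $T$ of $K$;
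\item for each $\lambda\in\Lambda$, the virtual character $\eta=\pm R_L^G(\Psi_s^L\lambda)$ belongs to $B$ and satisfies $\langle\eta,\omega_J\rangle=\eta(1)$.
\end{enumerate}

Suppose first that $N=K$. Put $\Lambda=\{\psi\in\U(K)\mid\chi_\psi\in J\}$. The map $\psi\mapsto\chi_\psi$ is a Jordan decomposition of $\E(G^F,sz)$, and $\Lambda=J_z$ for this choice. Pole orders do not depend on the choice. So $\nu_e\leq k$ on $\Lambda$, and $\Lambda$ consists of $e$-cuspidal characters. Property (i) is Lemma \ref{tori}. Property (ii) follows from \eqref{zeroone} and the fact that $\eta$ agrees with $\chi_\lambda$ on $\ell$-regular elements.

Now suppose that $N\neq K$. By Proposition \ref{z}(c), Theorem \ref{commute} applies to both $M$ and $L$. Fix an $e$-cuspidal $\lambda\in\U(K)$, write $A=W_H(K,\lambda)$ and $A_0=W_N(K,\lambda)$, and put
\[\Theta=\{\theta\in\Irr(A)\mid\pm I^H(\theta)\in J_1\}.\]
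Let $\phi\in\Irr(A_0)$ and $\psi=\pm I^N(\phi)$. By \eqref{degree}, \eqref{zeroone} and Theorem \ref{bmm}(a), the equation
\[\sum_{\theta\in\Theta}\langle\operatorname{Ind}\phi,\theta\rangle\,D(I^H\theta)=\delta_\psi\sum_{\theta\in\Irr(A)}\langle\operatorname{Ind}\phi,\theta\rangle\,D(I^H\theta)\]
holds at $x=q$. As $\operatorname{Ind}\phi$ has degree at most $|W|$, it holds identically by Lemma \ref{generic}. Divide by $D(\lambda)$ and evaluate at $\zeta_e$. Lemma \ref{poles}(b) gives
\[\sum_{\theta\in\Theta}\langle\operatorname{Ind}\phi,\theta\rangle\,\theta(1)=\delta_\psi\sum_{\theta\in\Irr(A)}\langle\operatorname{Ind}\phi,\theta\rangle\,\theta(1).\]
All terms are now non-negative. Hence $\Theta$ contains either all constituents of $\operatorname{Ind}\phi$ or none.

The regular character of $A$ is $\sum_\phi\phi(1)\operatorname{Ind}\phi$. It follows that $\sum_{\theta\in\Theta}\theta(1)\theta$ is induced from $A_0$. More precisely, the central idempotent of $\mathbb{C}A$ defined by $\Theta$ equals the central idempotent of $\mathbb{C}A_0$ defined by those $\phi$ that lie under $\Theta$, since the two act in the same way on every simple $\mathbb{C}A$-module. The support of this element is a normal subset of $A$ contained in $A_0$. By Proposition \ref{z}(b) the idempotent is $0$ or $1$.

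So for every $e$-cuspidal $\lambda\in\U(K)$, the $e$-series of $(K,\lambda)$ is contained in $J_1$ or disjoint from it. Let $\Lambda$ be the set of those $\lambda$ for which it is contained in $J_1$. For $\lambda\in\Lambda$, all constituents of $R_L^G(\Psi_s^L\lambda)=\Psi_s^G(R_K^H\lambda)$ lie in $J$. This gives (ii).

If $\psi\in\U(K)$ is not $e$-cuspidal, then all constituents of $R_K^H\psi$ have $\nu_e>k$ by Lemma \ref{poles}, so none of them lies in $J_1$. Thus $D_{J_1}(R_K^H\psi)$ equals $D(\psi)$ for $\psi\in\Lambda$ and is zero for all other $\psi\in\U(K)$. This gives (i).

\emph{Step 3: the members of $\Lambda$ are $\ell$-cuspidal.} By (i) with $T=T_0$, the set $\Lambda$ is non-empty. Suppose that one of its members is not $\ell$-cuspidal, and take $T$ and $t$ as in Proposition \ref{t}. By (i) and Lemma \ref{tori},
\[D_{J_t}\big(R_T^{C_H(t)}\big)=D_\Lambda(R_T^K)\neq0.\]
So some $\rho\in J_t$ occurs in $R_T^{C_H(t)}$. The group $C_K(t)$ is the centraliser of $S$ in the connected group $C_H(t)$. It is therefore an $e$-split Levi subgroup of $C_H(t)$, and it contains $T$. By Lemma \ref{poles}(c) there is $\psi\in\U(C_K(t))$ with
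\[\nu_e(\psi)=\nu_e(\rho)\leq k=r_e(Z^\circ(K)).\]
This contradicts the choice of $t$.

Hence $(K,\lambda)$ is an $\ell$-cuspidal pair for each $\lambda\in\Lambda$, and (ii) completes the proof.
\end{proof}

\begin{center}
\textsc{Proof of Theorem \ref{main}}
\end{center}

Suppose that Assumption \ref{ass} holds and that $J'=\Irr(B)\setminus J$ is non-empty. We have
\[\omega_J+\omega_{J'}=\sum_{\varphi\in\IBr(B)}\varphi(1)\,P_\varphi,\]
where $P_\varphi$ is the projective indecomposable character of $\varphi$. So $\omega_{J'}$ also vanishes on the $\ell$-singular elements, and Theorem \ref{key} applies to both $J$ and $J'$. By Proposition \ref{unique} it yields the same $\eta\in\cP(G,s)$ in both cases. As $\eta$ belongs to $B$, we obtain
\[\eta(1)=\langle\eta,\omega_J+\omega_{J'}\rangle=2\eta(1).\]
This contradicts $\eta(1)>0$. Therefore $J=\Irr(B)$. \qed

\begin{thebibliography}{99}

\bibitem{Bo} C. Bonnafé, Quasi-isolated elements in reductive groups, \emph{Comm. Algebra} 33 (2005), 2315--2337.

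\bibitem{BoM} C. Bonnafé and J. Michel, Computational proof of the Mackey formula for $q>2$, \emph{J. Algebra} 327 (2011), 506--526.

\bibitem{Br} M. Broué, Isométries de caractères et équivalences de Morita ou dérivées, \emph{Publ. Math. IHÉS} 71 (1990), 45--63.

\bibitem{BMa} M. Broué and G. Malle, Théorèmes de Sylow génériques pour les groupes réductifs sur les corps finis, \emph{Math. Ann.} 292 (1992), 241--262.

\bibitem{BMM} M. Broué, G. Malle and J. Michel, Generic blocks of finite reductive groups, \emph{Astérisque} 212 (1993), 7--92.

\bibitem{BMi} M. Broué and J. Michel, Blocs et séries de Lusztig dans un groupe réductif fini, \emph{J. Reine Angew. Math.} 395 (1989), 56--67.

\bibitem{CE} M. Cabanes and M. Enguehard, On blocks of finite reductive groups and twisted induction, \emph{Adv. Math.} 145 (1999), 189--229.

\bibitem{DL} P. Deligne and G. Lusztig, Representations of reductive groups over finite fields, \emph{Ann. of Math.} 103 (1976), 103--161.

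\bibitem{En} M. Enguehard, Sur les $l$-blocs unipotents des groupes réductifs finis quand $l$ est mauvais, \emph{J. Algebra} 230 (2000), 334--377.

\bibitem{GM} M. Geck and G. Malle, \emph{The Character Theory of Finite Groups of Lie Type: A Guided Tour}, Cambridge University Press, 2020.

\bibitem{Ha81} K. Harada, A conjecture and a theorem on blocks of modular representation, \emph{J. Algebra} 70 (1981), 350--355.

\bibitem{Ha18} K. Harada, Revisiting character theory of finite groups, \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 13 (2018), no.~4.

\bibitem{KM13} R. Kessar and G. Malle, Quasi-isolated blocks and Brauer's height zero conjecture, \emph{Ann. of Math.} 178 (2013), 321--384.

\bibitem{KM15} R. Kessar and G. Malle, Lusztig induction and $\ell$-blocks of finite reductive groups, \emph{Pacific J. Math.} 279 (2015), 269--298.

\bibitem{KO} M. Kiyota and T. Okuyama, A note on a conjecture of K. Harada, \emph{Proc. Japan Acad. Ser. A Math. Sci.} 57 (1981), 128--129.

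\bibitem{Lu} G. Lusztig, \emph{Characters of Reductive Groups over a Finite Field}, Ann. of Math. Stud. 107, Princeton University Press, 1984.

\end{thebibliography}

\end{document}
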